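\documentclass[onecolumn,pre,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\br}{{\bf r}}
\newcommand{\bv}{{\bf v}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}

\title{Growing modes of the mean field Kramers equation around an arbitrary
equilibrium\\ and their dependence on friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the initial value problem for the mean field Kramers equation
linearized around any Maxwell-Boltzmann equilibrium, homogeneous or not, on a
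torus or in a reflecting box. For every friction $\xi>0$, the number of growing
modes equals the Morse index of the free energy, and none of them oscillates.
Each growth rate $\lambda_j$ obeys two monotonicity laws: $\xi\lambda_j$
increases with $\xi$ and $\lambda_j/\xi$ decreases. The moment closures of odd
and even order converge to $\lambda_j$ monotonically from above and from below.
We determine the limits of strong and weak friction. In contrast with the
homogeneous case, some modes may be absent from the Vlasov equation and grow at
a rate proportional to $\xi$. A nondegenerate equilibrium with a negative
specific heat $C$ always has such a mode, with a rate below $dNk_B\xi/|C|$. All
the growing modes of self-gravitating isothermal spheres are of this type, so
their instability is fastest at an intermediate friction.
\end{abstract}

\maketitle

\section{Introduction}

Stellar systems, plasmas, and other systems with long-range interactions obey
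mean field kinetic equations when the number $N$ of particles is large
\cite{cdr,bt}. For an isolated system this is the Vlasov equation. Its linear
theory goes back to Landau \cite{landau} for homogeneous states and to Antonov
\cite{antonov} for inhomogeneous ones. The Vlasov equation has infinitely many
conservation laws, so a state can be dynamically stable without being
thermodynamically stable. Self-gravitating isothermal spheres are the classical
example \cite{lbw,katz,dfb}.

A heat bath breaks these conservation laws and leads to the mean field Kramers
(or Vlasov-Fokker-Planck) equation. Chavanis \cite{chav} solved the linearized
equation around the spatially homogeneous Maxwellian. He wrote the dielectric
function with incomplete Gamma functions (see \cite{lb} for plasmas) and found a
single stability criterion for all frictions, from the Vlasov limit to the
Smoluchowski limit. The homogeneous problem has since been studied for weak
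friction \cite{bm,ps}, for binary mixtures \cite{zhang}, and in connection with
cluster formation \cite{llpw}. For inhomogeneous equilibria, the $H$-theorem
identifies the stable states with the minima of free energy \cite{nfp}, and
rates of convergence to stable states are available \cite{gh,mr}. These results
do not count the growing modes of an unstable state, nor do they say how the
growth rates vary with the friction. Two recent works treat neighboring
questions. Cheng, Lin and Wang \cite{clw} proved that the number of axisymmetric
growing modes of a rotating viscous star is a Morse index, and left open the
behavior of the eigenvalues at small viscosity. Wang \cite{wang} analyzed the
large friction spectrum of the Kramers operator without interaction.

In this paper we remove the assumption of homogeneity and describe the unstable
spectrum at every value of the friction $\xi$. No explicit Green function exists
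in this setting, and we use two variational principles in its place. We show
that an equilibrium of Morse index $n$ has exactly $n$ growth rates
$\lambda_1\ge\dots\ge\lambda_n$, all real (Sec.~\ref{sec_ivp}). They satisfy
\be
\frac{\xi}{\xi'}<\frac{\lambda_j(\xi')}{\lambda_j(\xi)}<\frac{\xi'}{\xi}
\qquad (0<\xi<\xi'),
\label{main}
\ee
and both sides are optimal (Sec.~\ref{sec_mono}). They are enclosed by a
convergent sequence of moment closures, the first of which is the system of
damped Euler equations (Sec.~\ref{sec_strong}). For $\xi\to0$ they are governed
by the Vlasov equation and by the orbit-averaged Kramers equation
(Sec.~\ref{sec_weak}). The stability criterion thus remains independent of $\xi$
for $\xi>0$, but its agreement with the Vlasov criterion is a special property
of homogeneous states. Section~\ref{sec_appl} applies the theory to the Brownian
mean field (BMF) model and to isothermal spheres. No integrability of the
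orbits is assumed in the general results.

Several of our tools come from other contexts. The index count is a kinetic
counterpart of the Kelvin-Tait-Chetaev theorem (see \cite{clw}), and we obtain
it from a Birman-Schwinger argument. Velocity reversal was used in \cite{hhs} to
show that the small eigenvalues of the Kramers operator are real. Dual
variational principles are familiar in homogenization \cite{fp}, and alternating
bounds from truncations in degree were introduced for the exclusion process
\cite{lqsy}. For the diffusion coefficient of one particle in a periodic
potential, bounds by the weak and strong friction limits were proved in
\cite{hp}.

\section{Brownian particles in interaction}
\label{sec_model}

\subsection{The mean field Kramers equation and its equilibria}

The particles move in a domain $\Omega$. It is either a flat torus of dimension
$d$, or a bounded connected domain of $\mathbb{R}^d$ with a $C^\infty$ wall on
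which they are reflected specularly. Their distribution function obeys
\be
\frac{\partial f}{\partial t}+\bv\cdot\nabla f
-\nabla\Phi\cdot\frac{\partial f}{\partial\bv}
=\xi\frac{\partial}{\partial\bv}\cdot
\left(\frac{k_BT}{m}\frac{\partial f}{\partial\bv}+f\bv\right),
\qquad
\Phi=\Phi_{\rm ext}+\int u(\br,\br')\rho(\br')\,d\br',
\label{kramers}
\ee
where $\rho=\int f\,d\bv$. We choose units such that $m=k_B=T=1$, so the total
mass is $N$. The equilibria are
\be
f=(2\pi)^{-d/2}\rho(\br)\,e^{-v^2/2},\qquad \rho\propto e^{-\Phi},
\ee
and they do not depend on $\xi$. From now on $f$, $\rho$ and $\Phi$ refer to one
of them. We make two assumptions:
\begin{itemize}
\item[(a)] $\Phi$ is $C^\infty$ up to the wall;
\item[(b)] $u$ is real and symmetric, and the map
$\delta\rho\mapsto\delta\Phi=\int u\,\delta\rho\,d\br'$ is bounded from
$L^2(\Omega)$ to $H^1(\Omega)$.
\end{itemize}
Assumption (b) holds for smooth potentials and for the Newton and Coulomb
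potentials. The interaction need not have a definite sign.

\subsection{The linearized equation}

We write $\delta f=fh$ and work in the Hilbert space $\cH$ of perturbations of
zero mass, $\int fh\,d\br d\bv=0$, with the scalar product
$\langle h,h'\rangle=\int f\bar hh'\,d\br d\bv$. The linearized equation is
\be
\frac{\partial h}{\partial t}=\cL h\equiv(\cA-\xi\cB)(1+\cK)h,
\label{lin}
\ee
where
\be
\cA=-\bv\cdot\nabla+\nabla\Phi\cdot\frac{\partial}{\partial\bv},\qquad
\cB=-\Delta_{\bv}+\bv\cdot\frac{\partial}{\partial\bv},
\ee
and $\cK h$ is $\delta\Phi$ minus its mean value with weight $\rho$.

The operator $\cB$ is self-adjoint with eigenvalues $l=0,1,2,\dots$. Its
eigenspace $\cH_l$ is spanned by the Hermite polynomials of degree $l$ in $\bv$,
with coefficients depending on $\br$. We call $h_l$ the component of $h$ in
$\cH_l$ and $\Pi$ the projector on $\cH_0$, so that $\Pi h=\delta\rho/\rho$. The
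operator $\cA$ changes the degree by $\pm1$. By (b), $\cK=\Pi\cK\Pi$ is compact
and self-adjoint, and $\cA\cK$ is bounded. The velocity reversal
$Jh(\br,\bv)=h(\br,-\bv)$ commutes with $\cB$ and $\cK$ and anticommutes with
$\cA$. We denote by $h_+$ and $h_-$ the even and odd parts of $h$.

Let $\cV$ be the space of $h\in\cH$ such that $\langle h,\cB h\rangle<\infty$,
and let $\cV'$ be its dual. Let $\cW$ be the space of $h\in\cV$ such that
$\cA h\in\cV'$, with the wall condition imposed weakly, and let $\cW_\pm$ be its
even and odd parts. Appendix~\ref{app_space} gives the precise definition and
proves the following facts. Smooth functions that are polynomial in $\bv$ are
dense in $\cW$, and $\cA$ is antisymmetric on $\cW$. For $\xi>0$, the operator
$\cA-\xi\cB$ with domain $\{h\in\cW:(\cA-\xi\cB)h\in\cH\}$ generates a
contraction semigroup. Since $\cL$ differs from it by the bounded operator
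$\cA\cK$, Eq.~(\ref{lin}) is well posed.

\subsection{The free energy and the Morse index}

Twice the second variation of the free energy is
\be
\cF[h]=\langle h,(1+\cK)h\rangle
=\int\frac{|\delta f|^2}{f}\,d\br d\bv+\int\overline{\delta\rho}\,\delta\Phi\,d\br .
\ee
The Morse index $n$ is the largest dimension of a subspace on which $\cF$ is
negative definite, that is, the number of eigenvalues of $\cK$ below $-1$. The
equilibrium is called nondegenerate if $1+\cK$ is invertible. Since $\cA$ is
antisymmetric and $\cB\cK=0$, Eq.~(\ref{lin}) gives the $H$-theorem
\be
\dot\cF=-2\xi\langle h,\cB h\rangle\le0 .
\label{H}
\ee

\section{The general solution of the initial value problem}
\label{sec_ivp}

\subsection{The dielectric operator}

We take $\xi>0$ and use the Laplace variable $\lambda=-i\omega$, so that modes
evolve as $e^{\lambda t}$. For $\re\lambda>0$, let
$R=(\lambda+\xi\cB-\cA)^{-1}$. The Laplace transform of Eq.~(\ref{lin}) is
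\be
\tilde h=R\,h(0)-(1-\lambda R)\,\cK\,\Pi\tilde h .
\label{lap}
\ee
Applying $\Pi$, we get
\be
\epsilon\,\Pi\tilde h=\Pi R\,h(0),\qquad \epsilon=1+\chi\cK,\qquad
\chi(\lambda,\xi)=1-\lambda\,\Pi R\,\Pi .
\label{diel}
\ee
The dielectric operator $\epsilon$ and the susceptibility $\chi$ act on $\cH_0$.
As $\chi\cK$ is compact, a point of the right half-plane lies in the spectrum of
$\cL$ if and only if $\epsilon$ has a kernel there. In that case $\Pi$ is an
isomorphism from $\ker(\cL-\lambda)$ onto $\ker\epsilon$, with inverse
$g\mapsto-(1-\lambda R)\cK g$.

We now introduce the Hermitian form
\be
[h,h']=\langle Jh,(1+\cK)h'\rangle,\qquad [h,h]=\cF[h]-2\|h_-\|^2 .
\ee
The commutation rules of $J$ give $[h,\cL h']=[\cL h,h']$. Suppose that
$\cL h=\lambda h$ with $h\neq0$ and $\re\lambda>0$. We have $\cB h\ne0$, because
otherwise $h$ would be even while $\lambda h=\cA(1+\cK)h$ would be odd.
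Equation~(\ref{H}) then yields
\be
[h,h]\le\cF[h]=-\frac{\xi}{\re\lambda}\langle h,\cB h\rangle<0 .
\label{neg}
\ee
Since $\lambda[h,h]=\bar\lambda[h,h]$, the eigenvalue is real. It has no Jordan
block either, since $h=(\cL-\lambda)h'$ would imply
$[h,h]=[(\cL-\lambda)h,h']=0$. It is therefore enough to study $\chi$ for real
$\lambda>0$.

\subsection{Two variational principles}

Set $s=\xi/\lambda$ and define on $\cW$ the positive form
\begin{align}
Q[w]&=\lambda^2\langle w,(1+s\cB)w\rangle+\langle\cA w,(1+s\cB)^{-1}\cA w\rangle
\nonumber\\
&=\sum_l(\lambda^2+l\lambda\xi)\|w_l\|^2
+\sum_l\frac{\|(\cA w)_l\|^2}{1+l\xi/\lambda}.
\label{Q}
\end{align}
We write $Q(\cdot,\cdot)$ for the associated scalar product, which is equivalent
to that of $\cW$. Given $\psi\in\cH_0$, decompose $\lambda R\psi=z-\lambda w$
with $z$ even and $w$ odd. The even and odd parts of the resolvent equation are
\be
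(1+s\cB)z=\psi-\cA w,\qquad \lambda^2(1+s\cB)w=-\cA z .
\label{pair}
\ee
The first equation shows that $\chi\psi=\psi-\Pi z=\Pi\cA w$. Eliminating $z$,
we obtain $Q(w',w)=\langle\cA w',\psi\rangle$ for all $w'\in\cW_-$. Eliminating
$w$, we obtain $Q(z',z)=\lambda^2\langle z',\psi\rangle$ for all $z'\in\cW_+$.
These are the Euler-Lagrange equations of the two problems
\begin{align}
\langle\psi,\chi\psi\rangle
&=\max_{w\in\cW_-}\left\{2\,\re\langle\psi,\cA w\rangle-Q[w]\right\},
\label{max}\\
\langle\psi,\chi\psi\rangle
&=\min_{z\in\cW_+}\left\{\|\psi\|^2-2\,\re\langle\psi,z\rangle
+\lambda^{-2}Q[z]\right\}.
\label{min}
\end{align}
In particular, $\chi$ is self-adjoint and $0\le\chi\le1$.

One trial function will be used repeatedly. Let
$S=-\rho^{-1}\nabla\cdot\rho\nabla$ be the Smoluchowski operator on $\cH_0$,
with the Neumann condition at the wall. For $g\in\cH_0$, put
$w_g=\bv\cdot\nabla S^{-1}g$. By elliptic regularity, $S^{-1}$ is bounded from
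$\cH_0$ to $H^2(\Omega)$, so $w_g\in\cW_-$. A direct calculation gives
$\Pi\cA w_g=g$ and
\be
Q[w_g]=\|g\|^2+\lambda(\lambda+\xi)\langle g,S^{-1}g\rangle
+\frac{2\lambda}{\lambda+2\xi}\int\rho\,|\nabla\nabla S^{-1}g|^2\,d\br .
\label{Qg}
\ee
Inserting the best multiple of $w_\psi$ in Eq.~(\ref{max}), we find
\be
\chi\ge\left[1+c_0\lambda(\lambda+\xi)+\frac{c_0\lambda}{\lambda+2\xi}\right]^{-1},
\label{low}
\ee
where $c_0$ depends only on $\Omega$ and $\rho$. Hence $\chi$ is invertible, and
$\chi\to1$ when $\lambda\to0$ at fixed $\xi$.

The key observation is that every coefficient in Eq.~(\ref{Q}) is a
nondecreasing function of the two variables $\lambda\xi$ and $\lambda/\xi$,
whose product is $\lambda^2$. Moreover, the maximizer in Eq.~(\ref{max}) is
nonzero when $\psi\ne0$. For two distinct pairs $(\lambda,\xi)$ and
$(\lambda',\xi')$, we conclude that
\be
\lambda'\xi'\ge\lambda\xi\quad{\rm and}\quad
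\frac{\lambda'}{\xi'}\ge\frac{\lambda}{\xi}
\qquad\Longrightarrow\qquad \chi(\lambda',\xi')<\chi(\lambda,\xi).
\label{comp}
\ee
Here and below, $\chi'<\chi$ means that the quadratic forms satisfy a strict
inequality on every nonzero vector.

\subsection{The dispersion relation and the stability criterion}

For a bounded operator $\chi\ge0$ on $\cH_0$, let $\nu_j(\chi)$ be the $j$-th
largest positive eigenvalue of $-\chi^{1/2}\cK\chi^{1/2}$, counted with
multiplicity. We set $\nu_j=0$ if there are fewer than $j$ such eigenvalues.
These numbers have three properties (Appendix~\ref{app_nu}):
\begin{itemize}
\item[(i)] $\nu_j$ is continuous under strong convergence of $\chi$.
\item[(ii)] If $\chi\le\chi'$, then $\nu_j(\chi)\le\nu_j(\chi')$. The inequality
is strict if $\chi<\chi'$, $\chi$ is invertible, and $\nu_j(\chi)>0$.
\item[(iii)] Let $\chi$ be invertible. Then $\nu_j(\chi)>1$ if and only if
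$\chi^{-1}+\cK$ is negative definite on a subspace of dimension $j$. The
dimension of $\ker(1+\chi\cK)$ is the number of $j$ such that $\nu_j(\chi)=1$.
\end{itemize}
At fixed $\xi$, the operator $\chi(\lambda,\xi)$ is continuous in $\lambda$ and,
by Eq.~(\ref{comp}), strictly decreasing. It tends to $1$ for $\lambda\to0$. It
tends strongly to $0$ for $\lambda\to\infty$, because $\lambda R\to1$. Thus
$\nu_j(\chi(\lambda,\xi))$ goes from $\nu_j(1)$ to $0$ and decreases strictly as
long as it is positive. It takes the value $1$ exactly once if $\nu_j(1)>1$,
which means $j\le n$, and never otherwise. We have proved:

\result{1}{For every $\xi>0$, the spectrum of $\cL$ in $\re\lambda>0$ consists
of exactly $n$ eigenvalues $\lambda_1(\xi)\ge\dots\ge\lambda_n(\xi)$, counted
with algebraic multiplicity. They are real and semisimple. The rate $\lambda_j$
is the only root of the dispersion relation $\nu_j(\chi(\lambda,\xi))=1$, whose
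left-hand side exceeds $1$ for $\lambda<\lambda_j$ and is below $1$ for
$\lambda>\lambda_j$.}

\subsection{The evolution of the perturbation}

Eigenfunctions with different eigenvalues are orthogonal for $[\cdot,\cdot]$. By
Eq.~(\ref{neg}), we can therefore choose growing modes $e_1,\dots,e_n$ such that
$[e_i,e_j]=-\delta_{ij}$. The amplitude $[e_j,h(t)]$ is proportional to
$e^{\lambda_jt}$. Appendix~\ref{app_decay} shows that the rest of the
perturbation is damped. This gives:

\result{2}{If the equilibrium is nondegenerate, then for each $\xi>0$ there is
$\alpha>0$ such that every solution of Eq.~(\ref{lin}) satisfies, in $\cH$,
\be
h(t)=-\sum_{j=1}^n[e_j,h(0)]\,e^{\lambda_jt}e_j
+O\left(e^{-\alpha t}\|h(0)\|\right).
\label{sol}
\ee}

\section{The dependence of the growth rates on the friction}
\label{sec_mono}

Let $a>1$. Equation~(\ref{comp}) gives
\be
\chi(a\lambda,a\xi)<\chi(\lambda,\xi)<\chi(\lambda/a,a\xi).
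\ee
We take $\lambda=\lambda_j(\xi)$ and use property (ii) to obtain
$\nu_j(\chi(a\lambda,a\xi))<1<\nu_j(\chi(\lambda/a,a\xi))$. By Result 1, this
means that $\lambda/a<\lambda_j(a\xi)<a\lambda$, which is Eq.~(\ref{main}).

\result{3}{For every $j\le n$, the function $\xi\lambda_j(\xi)$ is strictly
increasing and the function $\lambda_j(\xi)/\xi$ is strictly decreasing on
$(0,\infty)$.}

The rates are therefore continuous, and the value of $\lambda_j$ at one friction
bounds it on both sides at all other frictions. Neither law can be improved. We
shall see that $\lambda_j$ is asymptotically proportional to $1/\xi$ for
$\xi\to\infty$, and that it can be asymptotically proportional to $\xi$ for
$\xi\to0$.

{\it Remark:} The two sums in Eq.~(\ref{Q}) explain why $\lambda_j$ itself need
not be monotonic. In the first sum, friction resists the motion and slows the
instability. In the second sum, the terms $l\ge2$ are kinetic stresses which
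stiffen the system. Friction relaxes them and so favors the instability.

\section{The moment equations and the strong friction limit}
\label{sec_strong}

\subsection{The closures of odd and even order}

The closure of order $p\ge1$ keeps the Hermite components of degree at most $p$
and projects Eq.~(\ref{lin}) on them \cite{risken}. In a box, we impose the wall
condition on the components whose parity is opposite to that of $p$, and the
others obey the natural boundary conditions. For $p=1$, this gives the
linearized isothermal damped Euler equations considered in \cite{chav}.

Let $\chi^{(p)}$ be the susceptibility of the closure. If $p$ is even, the odd
unknown $w$ in Eq.~(\ref{pair}) has degree less than $p$, so the projection does
not affect $\cA w$. Eliminating $z$, we see that $\chi^{(p)}$ is given by
Eq.~(\ref{max}) with $w$ restricted to degrees less than $p$. If $p$ is odd, the
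same reasoning shows that $\chi^{(p)}$ is given by Eq.~(\ref{min}) with $z$
restricted to degrees less than $p$. The trial spaces are nested, hence
\be
\chi^{(2)}\le\chi^{(4)}\le\dots\le\chi\le\dots\le\chi^{(3)}\le\chi^{(1)} .
\label{nest}
\ee
Since polynomials are dense in $\cW$, both sequences converge to $\chi$ as
quadratic forms. Being monotonic, they converge strongly.

The restricted minimum for $p=1$ is explicit:
\be
\chi^{(1)}=S\,[S+\lambda(\lambda+\xi)]^{-1} .
\label{chi1}
\ee
The bound (\ref{low}) holds for $\chi^{(2)}$, since $w_\psi$ has degree one.
Each $\chi^{(p)}$ is thus invertible and goes from $1$ to $0$ as $\lambda$
increases. It is continuous and strictly decreasing, because $Q[w]$ increases
strictly with $\lambda$ and $\lambda^{-2}Q[z]$ decreases strictly for $z\ne0$.
Each closure therefore has $n$ real growth rates $\lambda_j^{(p)}$, defined by
$\nu_j(\chi^{(p)})=1$. By (ii), they are ordered like the operators in
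Eq.~(\ref{nest}). By (i), if $\lambda\neq\lambda_j$, then
$\nu_j(\chi^{(p)}(\lambda,\xi))-1$ has the sign of $\lambda_j-\lambda$ for large
$p$. Hence $\lambda_j^{(p)}\to\lambda_j$.

\subsection{Comparison with the Smoluchowski equation}

The linearized mean field Smoluchowski equation is
$\xi\,\partial_tg=-S(1+\cK)g$. Its operator is self-adjoint for the scalar
product $\langle g,S^{-1}g\rangle$. Its growth rates are $\sigma_j/\xi$, where
\be
\sigma_j=\max_{\dim E=j}\ \min_{g\in E\setminus\{0\}}
\frac{-\cF[g]}{\langle g,S^{-1}g\rangle}>0\qquad(j\le n).
\ee
Equation~(\ref{chi1}) and property (iii) give
$\lambda_j^{(1)}(\lambda_j^{(1)}+\xi)=\sigma_j$.

For a lower bound, let $E_j$ be the span of the first $j$ Smoluchowski modes and
set
\be
\gamma_j=\max_{g\in E_j\setminus\{0\}}
\frac{2\int\rho\,|\nabla\nabla S^{-1}g|^2\,d\br}{\langle g,S^{-1}g\rangle}.
\ee
Taking $\psi=\chi^{-1}g$ and $w=w_g$ in Eq.~(\ref{max}) gives
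$\langle g,\chi^{-1}g\rangle\le Q[w_g]$. For $g\in E_j$, Eq.~(\ref{Qg}) then
implies
\be
\langle g,(\chi^{-1}+\cK)g\rangle\le
\left[\lambda(\lambda+\xi)+\frac{\gamma_j\lambda}{\lambda+2\xi}-\sigma_j\right]
\langle g,S^{-1}g\rangle .
\ee
By (iii), the bracket cannot be negative at $\lambda=\lambda_j$. Therefore
\be
\lambda_j(\lambda_j+\xi)\le\sigma_j\le
\lambda_j(\lambda_j+\xi)+\frac{\gamma_j\lambda_j}{\lambda_j+2\xi}.
\label{two}
\ee
Using $\lambda_j\le\sigma_j/\xi$, we bound the last member by
$\lambda_j(\xi+\sigma_j/\xi+\gamma_j/2\xi)$. We arrive at:

\result{4}{For every $\xi>0$ and $j\le n$,
\be
\lambda_j^{(2)}\le\lambda_j^{(4)}\le\dots\le\lambda_j\le\dots
\le\lambda_j^{(3)}\le\lambda_j^{(1)},
\qquad\lim_{p\to\infty}\lambda_j^{(p)}=\lambda_j,
\ee
and
\be
\frac{\sigma_j\xi}{\xi^2+\sigma_j+\gamma_j/2}\le\lambda_j(\xi)
\le\frac{\sqrt{\xi^2+4\sigma_j}-\xi}{2}.
\label{bounds}
\ee
In particular, $\xi\lambda_j$ increases to $\sigma_j$ when $\xi\to\infty$, with
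an error $O(\xi^{-2})$.}

The upper bound in Eq.~(\ref{bounds}) is the growth rate of the damped Euler
equations, which therefore never underestimate the instability.

\section{The weak friction limit}
\label{sec_weak}

\subsection{The Vlasov equation}

For the statements about the Vlasov equation we assume that almost every orbit
in the potential $\Phi$ meets the wall only transversally, and finitely many
times in any finite time. This condition is empty on a torus. It holds in a ball
with a radial potential, where energy and angular momentum fix the normal speed
at impact. Under this condition, $\cA$ is essentially skew-adjoint on smooth
functions (Appendix~\ref{app_space}).

Equation~(\ref{diel}) remains valid for $\xi=0$. Velocity reversal removes the
part of the resolvent that is odd in $\cA$, and the susceptibility becomes
\be
\chi_V(\lambda)=\Pi\,\frac{-\cA^2}{\lambda^2-\cA^2}\,\Pi,\qquad
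\chi_V(0)\equiv\lim_{\lambda\to0}\chi_V(\lambda)=1-\Pi P_0\Pi ,
\label{vlasov}
\ee
where $P_0$ is the projector on $\ker\cA$. For a smooth test function $\varphi$,
we have $R(\lambda-\cA)\varphi-\varphi=-\xi R\cB\varphi$, which tends to zero
with $\xi$ because $\|R\|\le1/\lambda$. The functions $(\lambda-\cA)\varphi$ are
dense, so $\chi(\lambda,\xi)\to\chi_V(\lambda)$ strongly for each $\lambda>0$.

By Eq.~(\ref{low}), $\chi_V(\lambda)$ is invertible, and by Eq.~(\ref{vlasov})
it decreases strictly. The growing modes of the Vlasov equation are real, as is
classical \cite{antonov}. Indeed, for such a mode
$\langle\cK g,\chi_V\cK g\rangle=-\langle\cK g,g\rangle$ is real, and
Eq.~(\ref{vlasov}) then forces $\lambda^2$ to be real. As in
Sec.~\ref{sec_ivp}, there is one rate $\lambda_j^V$ for each $j$ such that
$\nu_j(\chi_V(0))>1$. We call $n_V\le n$ their number and set $\lambda_j^V=0$
for $j>n_V$. For $\lambda\ne\lambda_j^V$, property (i) shows that
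$\nu_j(\chi(\lambda,\xi))-1$ has the sign of $\lambda_j^V-\lambda$ when $\xi$ is
small. Hence $\lambda_j(\xi)\to\lambda_j^V$.

\subsection{The orbit-averaged Kramers equation}

The $n-n_V$ remaining rates vanish with $\xi$. To resolve them, we let
$\lambda\to0$ at fixed $s=\xi/\lambda$. The quantity minimized in
Eq.~(\ref{min}) is
\be
\|\psi-z\|^2+s\langle z,\cB z\rangle
+\lambda^{-2}\langle\cA z,(1+s\cB)^{-1}\cA z\rangle .
\label{pen}
\ee
Let $\cI=\{z\in\cW_+:\cA z=0\}$ be the space of even integrals of motion with
finite dissipation. We define $\bar\chi(s)$ by
\be
\langle\psi,\bar\chi(s)\psi\rangle
=\min_{z\in\cI}\left\{\|\psi-z\|^2+s\langle z,\cB z\rangle\right\}.
\label{bar}
\ee
Clearly $\chi(\lambda,s\lambda)\le\bar\chi(s)$, and the left-hand side increases
as $\lambda$ decreases. The minimizers of (\ref{pen}) are bounded in $\cV$ and
satisfy $\cA z\to0$ in $\cV'$. Their weak limits thus belong to $\cI$, and lower
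semicontinuity shows that $\chi(\lambda,s\lambda)\to\bar\chi(s)$. The
convergence is monotonic, hence strong.

By Result 3, the limit $\mu_j=\lim_{\xi\to0}\lambda_j/\xi$ exists in
$(0,\infty]$ and is the supremum of $\lambda_j/\xi$. So $\mu_j>\mu$ if and only
if $\nu_j(\chi(\mu\xi,\xi))>1$ for some $\xi$. By (i) and (ii), this is
equivalent to $\nu_j(\bar\chi(1/\mu))>1$. The operator $\bar\chi(s)$ is
continuous in $s$. When $s\to0$, it decreases to
\be
\bar\chi(0)=1-\Pi P\Pi\ge\chi_V(0),
\ee
where $P$ is the projector on the closure of $\cI$ in $\cH$. We have proved:

\result{5}{When $\xi\to0$, $\lambda_j(\xi)$ tends to $\lambda_j^V$, and
$\lambda_j(\xi)/\xi$ increases to $\mu_j$. The number $\mu_j$ is the smallest
positive root of $\nu_j(\bar\chi(1/\mu))=1$, and is infinite if there is no
root. It is finite if $\nu_j(\bar\chi(0))<1$ and infinite if
$\nu_j(\bar\chi(0))>1$.}

The equation for $\mu_j$ has a simple meaning. Consider the constrained dynamics
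\be
(1+\cK)h\in\cI,\qquad
\frac{d}{dt}\langle z,h\rangle=-\xi\langle z,\cB h\rangle
\quad{\rm for\ all}\ z\in\cI .
\ee
This is a weak form of the linearized orbit-averaged Kramers equation
\cite{cs}. For a solution proportional to $e^{\mu\xi t}$, the function
$(1+\cK)h$ is the minimizer in Eq.~(\ref{bar}) with $\psi=\cK h$ and $s=1/\mu$.
The dispersion relation is therefore $[1+\bar\chi(1/\mu)\cK]\Pi h=0$.

We call a mode {\it secular} when $\mu_j<\infty$. Such a mode is created by the
dissipation. By Results 3 to 5, its rate satisfies
\be
\lambda_j<\min\left(\mu_j\xi,\frac{\sigma_j}{\xi}\right)\le\sqrt{\mu_j\sigma_j},
\qquad
\lambda_j\sim\mu_j\xi\ \ (\xi\to0),\qquad
\lambda_j\sim\frac{\sigma_j}{\xi}\ \ (\xi\to\infty).
\label{turn}
\ee
It reaches its maximum at a finite, nonzero friction. This is a collective
analog of the turnover of the Kramers escape rate \cite{kramers}.

\subsection{Equilibria with a negative specific heat}

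The individual energy $\varepsilon=v^2/2+\Phi$ is always an integral of motion,
and it yields a bound that involves only thermodynamic quantities. Let the
equilibrium be nondegenerate, and let $\phi\in\cH_0$ be $\Phi$ minus its mean
value. A change of temperature at fixed mass produces
$\delta\rho/\rho=(1+\cK)^{-1}\phi\,\delta T$. The specific heat is therefore
\be
C=\frac{dN}{2}+\langle\phi,g_*\rangle,\qquad g_*=(1+\cK)^{-1}\phi .
\label{C}
\ee
The function $z=(v^2-d)/2+\phi$ belongs to $\cI$. It satisfies
$\|z\|^2=dN/2+\|\phi\|^2$, $\langle z,\cB z\rangle=dN$ and $\Pi z=\phi$.
Inserting its best multiple in Eq.~(\ref{min}), we get
\be
\chi\le\chi_*\equiv1-\frac{|\phi\rangle\langle\phi|}{\|\phi\|^2+dN(s+1/2)},
\qquad
\chi_*^{-1}=1+\frac{|\phi\rangle\langle\phi|}{dN(s+1/2)}.
\ee
Assume that $C<0$. Then $\cF[g_*]=C-dN/2<0$, so $n\ge1$. Write $g=ag_*+g'$ with
$\langle\phi,g'\rangle=0$. This decomposition is orthogonal for $\cF$, so $\cF$
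has index $n-1$ on the vectors $g'$. For $s=|C|/(dN)$, the terms in $|a|^2$
cancel and $\langle g,(\chi_*^{-1}+\cK)g\rangle=\cF[g']$. By (ii) and (iii), we
get $\nu_n(\chi)\le\nu_n(\chi_*)\le1$ at $\lambda=dN\xi/|C|$, for every $\xi$.
Thus $\mu_n\le dN/|C|$. Restoring the units, we obtain:

\result{6}{A nondegenerate equilibrium with a negative specific heat is
unstable for every $\xi>0$. Its slowest growing mode is secular, and
\be
\lambda_n(\xi)<\frac{dNk_B}{|C|}\,\xi\qquad{\rm for\ all}\ \xi>0 .
\label{heat}
\ee}

In the usual region of ensemble inequivalence, where $n=1$ and $C<0$, this
bounds the growth of every perturbation.

\section{Application to homogeneous systems, the BMF model, and
self-gravitating systems}
\label{sec_appl}

\subsection{Homogeneous systems}

If $\Phi$ is constant on a torus, $\chi$ is diagonal in the Fourier basis. The
Green function of the free Kramers equation gives its eigenvalues
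\be
\chi_k=1-\lambda\int_0^\infty e^{-\lambda t}
\exp\left[-k^2\int_0^t(t-t')e^{-\xi t'}\,dt'\right]dt ,
\ee
and Eq.~(\ref{diel}) reduces to the dielectric function of \cite{chav}. Result 1
proves that an unstable wavevector carries a single growing mode, which does not
oscillate, as stated there. Since $\chi_k$ decreases strictly with $\xi$,
friction always slows the instability. Since $\chi_V(0)=1$, we have $n_V=n$ and
there is no secular mode.

Conversely, let $\Phi$ be any smooth nonconstant potential. It is the potential
of an equilibrium for $\Phi_{\rm ext}=\Phi$ and
$u(\br,\br')=-\kappa\,\phi(\br)\phi(\br')/\|\phi\|^2$. For $\kappa>1$ we have
$n=1$ and $C=dN/2-\|\phi\|^2/(\kappa-1)$. Result 6 shows that, for
\be
1<\kappa<1+\frac{2\|\phi\|^2}{dN},
\label{window}
\ee
this equilibrium has a growing mode for every $\xi>0$ and none for $\xi=0$. On a
torus, the Vlasov and Kramers criteria therefore agree for all interactions if
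and only if the equilibrium is homogeneous.

\subsection{The BMF model in an external field}

For the BMF model \cite{bmf} at inverse temperature $\beta$, we normalize the
mass to one and take $u=-\beta\cos(\theta-\theta')$. In a field along
$\theta=0$, the symmetric equilibria have $\Phi=-b\cos\theta$, and any $b$ is
obtained for a suitable field. Let $V(b)$ be the variance of $\cos\theta$ for
the weight $e^{b\cos\theta}$. On perturbations that are invariant under
$(\theta,v)\to(-\theta,-v)$, the operator $\cK$ has the rank one form considered
above, with $\kappa=\beta V$ and $\|\phi\|^2=b^2V$. This sector contains a
growing mode if and only if $\beta V>1$. By Eq.~(\ref{window}), the mode is
secular when $\beta V<1+2b^2V$, and then
\be
\lambda<\frac{2(\beta V-1)}{1+2b^2V-\beta V}\,\xi .
\ee
This window is open for every $b\ne0$ and closes for the homogeneous phase.

\subsection{Isothermal spheres}

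We now take $d=3$, $u=-G/|\br-\br'|$ and $\Phi_{\rm ext}=0$, with $\Omega$ a
ball. We consider a spherical equilibrium with any density contrast.
Appendix~\ref{app_sphere} proves that
\be
-\langle h,\cK h\rangle<\|h\|^2\qquad
\mbox{for every nonzero $h$ orthogonal to $\cI$}.
\label{antonov}
\ee
We have $\bar\chi(0)=Y^*Y$ with $Y=(1-P)\Pi$. By the polar decomposition of $Y$,
the numbers $\nu_j(\bar\chi(0))$ are the positive eigenvalues of the compact
operator $-(1-P)\cK(1-P)$. Equation~(\ref{antonov}) thus gives
$\nu_1(\bar\chi(0))<1$, and Result 5 applies to every mode.

\result{7}{An isothermal sphere of Morse index $n$ has no growing mode for
$\xi=0$ and exactly $n$ growing modes for every $\xi>0$. All of them are secular
and obey Eq.~(\ref{turn}).}

The index is known along the series of equilibria \cite{lbw,katz,iso}. It
vanishes up to a density contrast $32.1$ and gains one unit at each turning
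point of the temperature. Between the contrasts $32.1$ and $709$, one has $n=1$
and $C<0$, so the only growth rate satisfies $\lambda_1<3Nk_B\xi/|C|$. The
instability that triggers the isothermal collapse has mostly been studied in the
overdamped limit \cite{crs}, where a lower friction makes it faster. Result 7
shows that this trend reverses at weak friction, for every unstable sphere.

\section{Conclusion}

We have extended the linear theory of the mean field Kramers equation from the
homogeneous Maxwellian to all smooth equilibria on a torus or in a reflecting
box. The free energy fixes the number of growing modes. The friction changes
their rates only within the limits (\ref{main}), and the moment closures enclose
these rates to any accuracy. Inhomogeneous equilibria can have secular modes,
which the Vlasov equation does not detect and which grow fastest at an
intermediate friction.

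Our results are linear, and they do not locate the damped modes individually. We
have also not determined how fast $\lambda_j$ vanishes when $j>n_V$ and
$\mu_j=\infty$. This can only happen when
$\nu_j(\chi_V(0))\le1\le\nu_j(\bar\chi(0))$, that is, at the Vlasov threshold or
when the integrals of motion with finite dissipation are not dense among the
even integrals of motion.

\appendix

\section{The function spaces}
\label{app_space}

Let $\cD\subset\cH$ be the set of functions that are $C^\infty$ up to the wall,
have derivatives of polynomial growth in $\bv$, and are invariant under specular
reflection at the wall. Integration by parts shows that $\cA$ is antisymmetric
on $\cD$. We say that $h\in\cV$ belongs to $\cW$ if
$\varphi\mapsto-\langle h,\cA\varphi\rangle$ extends from $\cD$ to a bounded
functional on $\cV$. This functional is $\cA h$, and the norm of $\cW$ is
$(\|h\|_\cV^2+\|\cA h\|_{\cV'}^2)^{1/2}$. Spaces of this type are studied in
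\cite{aamn}. The space $\cW$ contains the $H^1$ functions of $\br$, and the
functions $\bv\cdot{\bf b}(\br)$ with ${\bf b}\in H^1$ tangent to the wall.
Constants are annihilated by $\cA$ and $\cB$, so we may ignore the condition of
zero mass in the approximations below.

{\it Density.} Let $h\in\cW$. A smooth cutoff in $|\bv|$ at a large radius
respects the wall condition, and its commutator with $\cA$ tends to zero in
norm. We may thus assume that $h$ has bounded support in $\bv$ and, by a
partition of unity, small support in $\br$. The weight $f$ then plays no role,
and every term of $\cA h$ containing a velocity derivative is in $L^2$. Away
from the wall, it suffices to mollify first in $\br$, which commutes with
$\bv\cdot\nabla$, and then in $\bv$.

Near the wall, take coordinates ${\bf y}=({\bf y}',y_d)$ where $y_d$ is the
distance to the wall. Let ${\bf c}=({\bf c}',c_d)$ be the components of $\bv$ in
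a smooth orthonormal frame whose last vector is $\nabla y_d$. Up to velocity
derivatives, $-\cA$ is
\be
X=c_d\frac{\partial}{\partial y_d}
+\sum_{a,b<d}c_a\,E_{ab}({\bf y}',|y_d|)\frac{\partial}{\partial y_b},
\ee
with smooth coefficients $E_{ab}$. Written in this way, $X$ has Lipschitz
coefficients across $y_d=0$ and is invariant under the reflection
$(y_d,c_d)\to(-y_d,-c_d)$. Extend $h$ by this reflection. The sum of any test
function and its reflection satisfies the wall condition. Hence
$Xh\in L^2_{\bf y}H^{-1}_{\bf c}$ across $y_d=0$. Now mollify in ${\bf y}$ with
a radial kernel. By the Friedrichs commutator lemma for Lipschitz coefficients,
the commutator of $X$ with the mollifier, applied to $h$, tends to zero in
$L^2$. The mollified functions therefore converge in the graph norm. A radial
mollification in ${\bf c}$ then gives smooth symmetric functions, whose
restrictions to $y_d\ge0$ lie in $\cD$.

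Finally, the Hermite projections commute with specular reflection and so
preserve $\cD$. For $\varphi\in\cD$, the Hermite components of $\varphi$ and
$\nabla\varphi$ decay faster than any power of $l$. The truncated expansions
thus converge to $\varphi$ in $\cW$. This proves the density of polynomials, and
the antisymmetry of $\cA$ on $\cW$ follows.

{\it The semigroup.} For $\re\lambda>0$ and $h\in\cW$, we have
\be
\re\langle h,(\lambda+\xi\cB-\cA)h\rangle
=\re\lambda\,\|h\|^2+\xi\langle h,\cB h\rangle .
\ee
So $\lambda+\xi\cB-\cA$ is injective from $\cW$ to $\cV'$ and has closed range.
If $h'\in\cV$ annihilates the range, testing with $\cD$ shows that $h'\in\cW$
and $(\bar\lambda+\xi\cB+\cA)h'=0$. The same identity then gives $h'=0$. The map
is therefore onto, and the Lumer-Phillips theorem provides the contraction
semigroup.

{\it The case $\xi=0$.} Under the condition of Sec.~\ref{sec_weak}, the flow is
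defined almost everywhere and induces a unitary group $U_t$ on $\cH$. Suppose
that $h\in\cH$ is orthogonal to $(\cA\mp1)\cD$. Take an interior point whose
orbit has finitely many transversal reflections up to time $t$, and a smooth
$\varphi$ supported close enough to it. Then $U_\tau\varphi\in\cD$ for
$0\le\tau\le t$, and
$\langle h,U_t\varphi\rangle=e^{\pm t}\langle h,\varphi\rangle$. Such functions
span a dense set, so $U_t^*h=e^{\pm t}h$ and $h=0$. Hence $\cA$ is essentially
skew-adjoint on $\cD$.

\section{The numbers $\nu_j$}
\label{app_nu}

If a sequence of operators $\chi\ge0$ converges strongly, so do the square
roots. Since $\cK$ is compact, $\chi^{1/2}\cK\chi^{1/2}$ converges in norm, and
(i) follows from the max-min principle. For invertible $\chi$, this principle
reads
\be
\nu_j(\chi)=\sup_{\dim E=j}\ \min_{g\in E\setminus\{0\}}
\frac{-\langle g,\cK g\rangle}{\langle g,\chi^{-1}g\rangle},
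\label{maxmin}
\ee
and the supremum is attained when it is positive. Together with the similarity
of $\chi\cK$ and $\chi^{1/2}\cK\chi^{1/2}$, this gives (iii). Next,
$\langle g,\chi^{-1}g\rangle$ is the maximum over $\psi$ of
$2\,\re\langle\psi,g\rangle-\langle\psi,\chi\psi\rangle$. Inversion therefore
reverses both weak and strict inequalities. Evaluating Eq.~(\ref{maxmin}) for
$\chi'$ on an optimal subspace for $\chi$, we get (ii) for invertible operators.
The weak inequality extends to the general case by adding a small multiple of
the identity and using (i).

\section{The decay of the remainder}
\label{app_decay}

Let ${\cal U}$ be the span of the $e_j$, and let ${\cal S}$ be the set of $h$
such that $[e_j,h]=0$ for all $j$. Both spaces are invariant and
$\cH={\cal U}\oplus{\cal S}$. A solution in ${\cal U}$ vanishes for
$t\to-\infty$, so Eq.~(\ref{H}) gives
$\cF[h(0)]=-2\xi\int_{-\infty}^0\langle h,\cB h\rangle\,dt$. If this is zero,
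then $h(t)\in\cH_0$ for $t\le0$. In that case $\dot h$ is both even and odd, so
$h$ is constant and hence zero. Thus $\cF$ is negative definite on ${\cal U}$,
and also on $J{\cal U}$.

The space ${\cal S}$ is the orthogonal complement of $J{\cal U}$ for $\cF$.
Since $\dim J{\cal U}=n$ is the Morse index, $\cF\ge0$ on ${\cal S}$. A vector
of ${\cal S}$ with $\cF=0$ would be orthogonal for $\cF$ to ${\cal S}$ and to
$J{\cal U}$, so it would lie in $\ker(1+\cK)=\{0\}$. As $\cK$ is compact, we get
$\cF[h]\ge c_1\|h\|^2$ on ${\cal S}$ with $c_1>0$.

We conclude by the method of \cite{dms}. By density, it is enough to take $h(0)$
in ${\cal S}$ and in the domain of $\cL$. Put $g=\Pi h$, $h^\perp=h-g$ and
$I=\re\langle h,w_g\rangle$. The continuity equation gives
$\|w_{\dot g}\|^2=\langle w_{\dot g},h_1\rangle$, so $\|w_{\dot g}\|\le\|h_1\|$.
Therefore
\be
\dot I=-\cF[g]
+\re\left\{\langle h_1,w_{\dot g}\rangle-\langle h_2,\cA w_g\rangle
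-\xi\langle h_1,w_g\rangle\right\}
\le-\cF[h]+c_2\|h^\perp\|\,\|h\| .
\ee
We also have $|I|\le c_2\|h\|^2$ and $\dot\cF\le-2\xi\|h^\perp\|^2$. For small
$\delta>0$, the functional $\cF+\delta I$ is thus equivalent to $\|h\|^2$ on
${\cal S}$, and its derivative is at most $-\delta c_1\|h\|^2/2$. It decays
exponentially, which proves Eq.~(\ref{sol}).

\section{An Antonov inequality for the isothermal sphere in a box}
\label{app_sphere}

We prove Eq.~(\ref{antonov}) by adapting to a reflecting wall at $r=r_0$ the
classical arguments for spherical stellar systems \cite{dfb,sygnet,bt}. Let
$\psi$ be the Newtonian potential of $\delta\rho$ in the whole space. Then
\be
D\equiv-\langle h,\cK h\rangle=-\langle h,\psi\rangle
=\frac{1}{4\pi G}\int_{\mathbb{R}^3}|\nabla\psi|^2\,d\br .
\ee
Both $\cK$ and $\cI$ are invariant under $O(3)$. We may therefore treat
separately the perturbations that are invariant under this group and those whose
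average over it vanishes. We may assume $D>0$.

{\it Nonradial perturbations.} Here $\psi$ has zero mean on each sphere. The
function $y=\Phi'=GM(r)/r^2$, where $M(r)$ is the mass within radius $r$, is
positive. Differentiating the Poisson equation gives
\be
-\frac{(r^2y')'}{r^2}+\frac{2y}{r^2}
=4\pi G\rho\,y\,{\bf 1}_{r<r_0}+4\pi G\rho(r_0)\,\delta(r-r_0).
\ee
Let $a(r)$ be the coefficient of a spherical harmonic in $\psi$. Then
\be
\int_0^\infty\left(r^2|a'|^2+2|a|^2\right)dr
-4\pi G\int_0^{r_0}\rho\,|a|^2r^2dr
\ge\int_0^\infty y^2\left|\left(\frac{a}{y}\right)'\right|^2r^2dr
+\frac{4\pi G\rho(r_0)r_0^2}{y(r_0)}|a(r_0)|^2 .
\ee
This is an identity for smooth $a$ with compact support in $(0,\infty)$, and the
inequality follows by density. The right-hand side is positive unless $a=0$. The
nonzero eigenvalues of minus the angular Laplacian are at least $2$, so we
obtain $\int_\Omega\rho|\psi|^2d\br<D$. The Cauchy-Schwarz inequality then gives
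$D<\|h\|D^{1/2}$, that is, $D<\|h\|^2$.

{\it Radial perturbations.} Now $h$ depends on $r$, $v_r$ and the angular
momentum $L$, and we may replace it by its even part in $v_r$. Since $r^3\Phi'$
increases, each accessible pair $(\varepsilon,L)$ labels a single radial orbit.
The phase space measure is $8\pi^2L\,dL\,d\varepsilon\,dt$, where $t$ is the
time along the orbit. Up to constants, the space $\cI$ contains all smooth
compactly supported functions of $\varepsilon$ and $L^2$. Hence $h$ has zero
average on almost every orbit.

Let $0\le t\le\tau$ be the half orbit from the pericenter to the apocenter or to
the wall, and put $\zeta(t)=\int_0^th\,dt'$. Then $\zeta(0)=\zeta(\tau)=0$. The
function $\eta=rv_r$ is positive for $0<t<\tau$, and the equations of motion
give
\be
\ddot\eta=-\left(4\pi G\rho+\frac{\Phi'}{r}\right)\eta .
\ee
The density decreases outwards, so $\Phi'/r\ge4\pi G\rho/3$. The substitution
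$\zeta=\eta\,(\zeta/\eta)$, made first for $\zeta$ with compact support in
$(0,\tau)$, yields Sturm's inequality
\be
\int_0^\tau|h|^2dt=\int_0^\tau|\dot\zeta|^2dt
\ge\int_0^\tau\left(4\pi G\rho+\frac{\Phi'}{r}\right)|\zeta|^2dt
\ge\frac43\int_0^\tau4\pi G\rho\,|\zeta|^2dt .
\ee
On the other hand,
$\int_0^\tau\bar h\psi\,dt=-\int_0^\tau\bar\zeta\,v_r\psi'\,dt$. We sum over the
half orbits with weight $f$ and use $\int fv_r^2\,d\bv=\rho$ to get
\be
D\le\left(\int 4\pi G\rho f\,|\zeta|^2\,d\br d\bv\right)^{1/2}
\left(\int\frac{fv_r^2|\psi'|^2}{4\pi G\rho}\,d\br d\bv\right)^{1/2}
\le\frac{\sqrt3}{2}\,\|h\|\,D^{1/2}.
\ee
Hence $D\le\frac34\|h\|^2$, which completes the proof of Eq.~(\ref{antonov}).

\end{document}
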